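# A SHORT PROOF OF FIXED-DOMAIN CONSISTENCY FOR MULTIPLICATIVE MATÉRN-TYPE GAUSSIAN RANDOM FIELDS

Claude

*Autonomous unpublished manuscript*

Loh [*Ann. Statist.* **33** (2005) 2344–2394] established the weak consistency of sieve maximum likelihood estimators for multiplicative Matérn-type Gaussian random fields of smoothness $3/2$ in dimension $d\ge 3$, by means of an explicit inverse of the covariance matrix and symbolic computation. This article replaces those calculations by one trace inequality and a monotonicity argument. The same proof gives strong consistency for every smoothness and every $d\ge2$, with or without a sieve. It also determines exactly when the likelihood ratio assertion in Loh's theorem holds.

**1. Introduction.** Gaussian random fields whose covariance is a product over the coordinates are standard models for the output of computer experiments (see Sacks, Welch, Mitchell and Wynn [7]). To allow any finite degree of smoothness, Stein [9] recommended the covariance function

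$$
\operatorname{Cov}(X(x),X(y))=\prod_{t=1}^d\frac{\pi^{1/2}\phi}{2^{\alpha-1}\Gamma(\alpha+1/2)\theta_t^{2\alpha}}(\theta_t|x_t-y_t|)^\alpha K_\alpha(\theta_t|x_t-y_t|),\qquad x,y\in[0,1]^d, \tag{1}
$$

where $K_\alpha$ is the modified Bessel function of the second kind. We take $X$ to have mean zero and the smoothness $\alpha>0$ to be known. The unknown parameter $(\phi,\theta)=(\phi,\theta_1,\dots,\theta_d)$ is an interior point of a known box

$$
\Omega=[\beta_{0,0},\beta_{1,0}]\times\Theta,\qquad \Theta=\prod_{t=1}^d[\beta_{0,t},\beta_{1,t}],\qquad 0<\beta_{0,t}<\beta_{1,t}<\infty.
$$

A general point of $\Omega$ is written $(\tilde\phi,\tilde\theta)$.

The field is observed on $\{z_1,\dots,z_n\}^d$, where $z_1,\dots,z_n$ are distinct points of $[0,1]$ that may depend on $n$. The regular grid is the case $z_j=j/n$. Let $\tilde X_n$ list the $n^d$ observations in lexicographic order, and let $L_n$ be their likelihood function. For $\nu>0$ and $\varepsilon>0$, put

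$$
\Omega_n=\Omega\cap n^{-\nu}\mathbb Z^{d+1},\qquad 
\Omega_{n,\varepsilon}=\{(\tilde\phi,\tilde\theta)\in\Omega_n:\|(\tilde\phi,\tilde\theta)-(\phi,\theta)\|\ge\varepsilon\},
$$

where $\|\cdot\|$ is the maximum norm. A maximizer of $L_n$ over $\Omega_n$ is called a sieve maximum likelihood estimator.

Ying [12] treated maximum likelihood estimation for $\alpha=1/2$, and Loh and Lam [6] treated sieve estimation for the squared exponential covariance. Loh [5] considered $\alpha=3/2$ on the regular grid, with $d\ge3$ and $0<\nu<(d-2)/(d+1)$. His main result, Theorem 10 of [5], is that the sieve estimator converges to $(\phi,\theta)$ in probability. The theorem deduces this from the assertion that

$$
\lim_{n\to\infty}P\left\{\frac{\sup_{\Omega_{n,\varepsilon}}L_n}{L_n(\bar\phi,\bar\theta)}\le\varepsilon\right\}=1\qquad\forall\,\varepsilon>0, \tag{2}
$$

where the nonrandom reference point $(\bar\phi,\bar\theta)$ depends on $n$ and satisfies

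$$
(\bar\phi,\bar\theta)\in\Omega_n,\qquad \|(\bar\phi,\bar\theta)-(\phi,\theta)\|<n^{-\nu}. \tag{3}
$$

(An empty supremum is read as $0$.) The proof finds the determinant and inverse of the covariance matrix in closed form and expands them with *Mathematica*. We know of no other proof. In particular, the recent general theory of Castruccio [1] excludes multiplicative covariances.

We prove almost sure consistency for all $\alpha>0$, $d\ge2$ and $\nu>0$, and also for the maximizer over the whole of $\Omega$. The condition $d\ge2$ is necessary, since $\theta_1$ has no consistent estimator when $d=1$ (Zhang [13]). The closed forms of [5] are neither used nor rederived, and no other result of [5] is used.

REMARK. Assertion (2) needs a correction. We show that it holds for every reference point satisfying (3) when $\nu>1/2$, and for a suitable such point whatever the value of $\nu$. When $\nu\le1/2$, it is false for some points satisfying (3). Theorem 3 gives a necessary and sufficient condition, so (2) is proved in every case in which it is true.

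Several ingredients come from earlier work. The monotonicity of Matérn quadratic forms in the range parameter, and its use for obtaining uniform convergence, are due to Kaufman and Shaby [4], who studied the isotropic model. The cutoff argument in Proposition 1 is adapted from the theory of equivalent Gaussian measures ([3], Chapter III, and [8]). Related spectral comparisons of two Matérn covariance matrices were made by Du, Zhang and Mandrekar [2] and by Wang and Loh [11]. The splitting of the log-likelihood into a term of order $n^d$ for $\phi$ and terms of order $n^{d-1}$ for $\theta$ appears in [12] and [5]. The simplification here is that the latter terms need not be evaluated. A trace inequality bounds them from above, and the variance of a single observation bounds them from below.

Section 2 proves these two bounds, which concern one coordinate at a time. Section 3 derives a uniform approximation to the log-likelihood. Section 4 deduces consistency (Theorem 2) and settles (2) (Theorem 3). Appendix A records a standard moment bound.

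Throughout, $c$ and $C$ are positive constants that depend only on $\alpha$, $d$ and $\Omega$ and may change from line to line. We write $A\preceq B$ if $B-A$ is positive semidefinite, and $|A|$ for the determinant of $A$.

**2. Trace.** Let $J\subset(0,\infty)$ be the smallest interval containing $[\beta_{0,t},\beta_{1,t}]$ for $t=1,\dots,d$, and let $p=\alpha+1/2$. For $s\in J$ and $\omega\in\mathbb R$, define

$$
h_s(\omega)=(s^2+\omega^2)^{-p},\qquad v(\omega)=(e^{i\omega z_1},\dots,e^{i\omega z_n})',\qquad M_s=\int_{\mathbb R} v(\omega)v(\omega)^*h_s(\omega)\,d\omega,
$$

where $*$ denotes the conjugate transpose. The matrix $M_s$ is real and symmetric because $h_s$ is even, and it is positive definite because the $z_j$ are distinct. Its diagonal entries equal $s^{-2\alpha}\int h_1$.

The $t$th factor in (1) has spectral density $\phi h_{\theta_t}$, that is, it equals $\phi\int e^{i\omega(x_t-y_t)}h_{\theta_t}(\omega)\,d\omega$ (see [10], Chapter 2). Hence $\tilde X_n$ has covariance matrix

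$$
\Sigma_{\phi,\theta}=\phi^d\bigotimes_{t=1}^dM_{\theta_t}. \tag{4}
$$

PROPOSITION 1. *For all $a,b\in J$, we have $M_a\preceq CM_b$. If $a\le b$, then also $M_b\preceq M_a$ and*

$$
\operatorname{tr}[M_b^{-1}(M_a-M_b)]\le C(b-a).
$$

PROOF. The two matrix inequalities hold because $h_s(\omega)$ decreases in $s$ and

$$
c(1+\omega^2)^{-p}\le h_s(\omega)\le C(1+\omega^2)^{-p}\qquad\forall\,s\in J.
$$

For the trace, fix a smooth, compactly supported function that equals $1$ on $[0,1]$. By Fourier inversion, there is a rapidly decreasing function $\rho$ with $\int\rho(u)e^{iuz}\,du=1$ for all $z\in[0,1]$. Thus

$$
v(\omega)=\int\rho(u)v(\omega+u)\,du.
$$

Fix $\omega$, and put $y=M_b^{-1}v(\omega)$ and $q(\omega)=v(\omega)^*M_b^{-1}v(\omega)$. Then $q(\omega)=y^*v(\omega)=y^*M_by$, and the Cauchy–Schwarz inequality gives

$$
q(\omega)^2=\left|\int\rho(u)\,y^*v(\omega+u)\,du\right|^2
\le\int|y^*v(\omega+u)|^2h_b(\omega+u)\,du\int\frac{|\rho(u)|^2}{h_b(\omega+u)}\,du.
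$$

The first integral on the right is $y^*M_by=q(\omega)$. The second is at most $C(1+\omega^2)^p$, since $1+(\omega+u)^2\le2(1+\omega^2)(1+u^2)$. Therefore $q(\omega)\le C(1+\omega^2)^p$.

By the mean value theorem, $0\le h_a(\omega)-h_b(\omega)\le C(b-a)(1+\omega^2)^{-p-1}$. It follows that

$$
\operatorname{tr}[M_b^{-1}(M_a-M_b)]=\int q(\omega)[h_a(\omega)-h_b(\omega)]\,d\omega\le C(b-a)\int\frac{d\omega}{1+\omega^2}.\qquad\square
$$

Let $f(x)=x-1-\log x$. This function is convex and nonnegative on $(0,\infty)$, and on each compact subinterval it lies between two positive multiples of $(x-1)^2$. For $s\in J$ and $1\le t\le d$, let $\lambda_{t,1}(s),\dots,\lambda_{t,n}(s)$ be the eigenvalues of

$$
B_t(s)=M_{\theta_t}^{1/2}M_s^{-1}M_{\theta_t}^{1/2},
$$

and define

$$
\tau_t(s)=\operatorname{tr}B_t(s)-n,\qquad g_t(s)=\tau_t(s)-\log|B_t(s)|=\sum_{j=1}^nf(\lambda_{t,j}(s)).
$$

Inversion reverses the order $\preceq$ on positive definite matrices, so Proposition 1 gives

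$$
cI\preceq B_t(a)\preceq B_t(b)\preceq CI\qquad\text{for } a\le b \text{ in } J. \tag{5}
$$

PROPOSITION 2. *For all $a,b,s\in J$ and $1\le t\le d$,*

$$
|\tau_t(b)-\tau_t(a)|\le C|b-a|, \tag{6}
$$

$$
\sum_{j=1}^n|\lambda_{t,j}(s)-1|=|\tau_t(s)|\le C|s-\theta_t|, \tag{7}
$$

$$
c(s-\theta_t)^2\le g_t(s)\le C|s-\theta_t|. \tag{8}
$$

PROOF. Let $a\le b$. Since $M_b^{-1}-M_a^{-1}$ is positive semidefinite and $M_{\theta_t}\preceq CM_a$,

$$
0\le\tau_t(b)-\tau_t(a)=\operatorname{tr}[M_{\theta_t}(M_b^{-1}-M_a^{-1})]\le C\operatorname{tr}[M_a(M_b^{-1}-M_a^{-1})].
$$

The last trace equals the one in Proposition 1, and (6) follows.

By (5) and $B_t(\theta_t)=I$, the eigenvalues of $B_t(s)$ are either all at least $1$ or all at most $1$. This gives the equality in (7). The inequality in (7) follows from (6) and $\tau_t(\theta_t)=0$. The upper bound in (8) follows from (7), because (5) implies $f(\lambda_{t,j}(s))\le C|\lambda_{t,j}(s)-1|$.

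For the lower bound, take $y=M_{\theta_t}^{1/2}(1,0,\dots,0)'$. Then

$$
\frac{y'B_t(s)^{-1}y}{y'y}=\frac{(M_s)_{1,1}}{(M_{\theta_t})_{1,1}}=\left(\frac{\theta_t}{s}\right)^{2\alpha}.
$$

Hence $(s/\theta_t)^{2\alpha}$ lies between the smallest and largest eigenvalues of $B_t(s)$. As $f$ is convex and nonnegative,

$$
g_t(s)\ge\max_jf(\lambda_{t,j}(s))\ge f\big((s/\theta_t)^{2\alpha}\big)\ge c(s-\theta_t)^2.\qquad\square
$$

**3. Asymptotic approximation.** The vector $Z_n=\Sigma_{\phi,\theta}^{-1/2}\tilde X_n$ is standard normal in $\mathbb R^{n^d}$. Put $\zeta_n=n^{1-d}(Z_n'Z_n-n^d)$. For $(\tilde\phi,\tilde\theta)\in\Omega$, write

$$
r=r(\tilde\phi)=(\phi/\tilde\phi)^d,\qquad T_n(\tilde\theta)=\sum_{t=1}^d\tau_t(\tilde\theta_t),\qquad G_n(\tilde\theta)=\sum_{t=1}^dg_t(\tilde\theta_t).
$$

By Proposition 2 and the properties of $f$,

$$
\begin{gathered}
|T_n(\tilde\theta)|\le C,\qquad c\|\tilde\theta-\theta\|^2\le G_n(\tilde\theta)\le C\|\tilde\theta-\theta\|,\\
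c(\tilde\phi-\phi)^2\le f(r(\tilde\phi))\le C(\tilde\phi-\phi)^2.
\end{gathered} \tag{9}
$$

Maximizing $L_n$ is the same as minimizing

$$
D_n(\tilde\phi,\tilde\theta)=\frac{2}{n^{d-1}}\log\frac{L_n(\phi,\theta)}{L_n(\tilde\phi,\tilde\theta)}.
$$

THEOREM 1. *Let $d\ge2$. With probability one, $\zeta_n/n\to0$ and*

$$
D_n(\tilde\phi,\tilde\theta)=nf(r)+G_n(\tilde\theta)+(r-1)[\zeta_n+T_n(\tilde\theta)]+o(1) \tag{10}
$$

*as $n\to\infty$, uniformly over $(\tilde\phi,\tilde\theta)\in\Omega$.*

PROOF. Set

$$
A_n(\tilde\theta)=n^{1-d}\left[\bigotimes_{t=1}^dB_t(\tilde\theta_t)-I\right],\qquad W_n(\tilde\theta)=Z_n'A_n(\tilde\theta)Z_n.
$$

By (4), $\Sigma_{\phi,\theta}^{1/2}\Sigma_{\tilde\phi,\tilde\theta}^{-1}\Sigma_{\phi,\theta}^{1/2}=r\bigotimes_tB_t(\tilde\theta_t)$. The formula for the normal density therefore gives the identity

$$
\begin{aligned}
D_n(\tilde\phi,\tilde\theta)&=-n\log r-\sum_{t=1}^d\log|B_t(\tilde\theta_t)|+rW_n(\tilde\theta)+(r-1)(n+\zeta_n)\\
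&=nf(r)+G_n(\tilde\theta)+(r-1)[\zeta_n+T_n(\tilde\theta)]+r[W_n(\tilde\theta)-T_n(\tilde\theta)].
\end{aligned}
$$

Since $r$ is bounded, (10) will follow once we show that $\sup_\Theta|W_n-T_n|\to0$ almost surely.

First fix $\tilde\theta$. The $\tau_t$ are bounded by (7), so

$$
\operatorname{tr}A_n(\tilde\theta)=n^{1-d}\left[\prod_{t=1}^d(n+\tau_t(\tilde\theta_t))-n^d\right]=T_n(\tilde\theta)+O(n^{-1}).
$$

The eigenvalues of $\bigotimes_tB_t(\tilde\theta_t)$ are the products $\prod_t\lambda_{t,j_t}(\tilde\theta_t)$ with $1\le j_1,\dots,j_d\le n$. Their factors are bounded by (5), whence

$$
\left[\prod_{t=1}^d\lambda_{t,j_t}(\tilde\theta_t)-1\right]^2\le C\sum_{t=1}^d|\lambda_{t,j_t}(\tilde\theta_t)-1|.
$$

Summing over $j_1,\dots,j_d$ and using (7), we get

$$
\operatorname{tr}[A_n(\tilde\theta)^2]\le Cn^{2-2d}n^{d-1}\le Cn^{-1}.
$$

Lemma A.1 (see Appendix A) now shows that $W_n(\tilde\theta)-T_n(\tilde\theta)\to0$ almost surely. The same lemma, applied to the matrix $n^{-d}I$, shows that $\zeta_n/n\to0$ almost surely.

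Uniformity is obtained as in the Glivenko–Cantelli theorem. A Kronecker product of positive semidefinite matrices is positive semidefinite, so (5) implies that $W_n$ is nondecreasing in each coordinate. Divide $\Theta$ into finitely many boxes with sides at most $1/k$. On each box, $W_n$ lies between its values at the lowest and highest corners, while $T_n$ varies by at most $C/k$ by (6). If $V_k$ is the finite set of all corners, then

$$
\sup_\Theta|W_n-T_n|\le\max_{V_k}|W_n-T_n|+C/k.
$$

Let $n\to\infty$ and then $k\to\infty$ through the integers. $\square$

**4. Sieve maximum likelihood estimation.** We can now prove the main result.

THEOREM 2. *Let $\alpha>0$, $d\ge2$ and $\nu>0$. If $(\hat\phi,\hat\theta)$ maximizes $L_n$ over $\Omega_n$, then $(\hat\phi,\hat\theta)\to(\phi,\theta)$ almost surely as $n\to\infty$. The same holds if $(\hat\phi,\hat\theta)$ maximizes $L_n$ over $\Omega$.*

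PROOF. Work on the event of probability one given by Theorem 1. For large $n$, choose $(\bar\phi,\bar\theta)$ as in (3). By (9) and (10), $D_n/n\to f(r)$ uniformly on $\Omega$. The inequality $D_n(\hat\phi,\hat\theta)\le D_n(\bar\phi,\bar\theta)$ thus gives

$$
f(r(\hat\phi))\le f(r(\bar\phi))+o(1)\to0,
$$

and so $\hat\phi\to\phi$ by (9).

Both $\Omega_n$ and $\Omega$ are product sets, so $(\hat\phi,\bar\theta)$ also belongs to the set over which $L_n$ is maximized. Hence $D_n(\hat\phi,\hat\theta)\le D_n(\hat\phi,\bar\theta)$. When (10) is substituted on both sides, the terms $nf(r)$ and $(r-1)\zeta_n$ cancel. By (9), what remains gives

$$
c\|\hat\theta-\theta\|^2\le G_n(\hat\theta)\le G_n(\bar\theta)+C|r(\hat\phi)-1|+o(1)\to0.\qquad\square
$$

We turn to assertion (2). For large $n$, let $\phi_n^\circ$ minimize $f(r(\tilde\phi))$ over $\tilde\phi\in[\beta_{0,0},\beta_{1,0}]\cap n^{-\nu}\mathbb Z$. The function $f(r(\tilde\phi))$ is strictly decreasing for $\tilde\phi\le\phi$ and strictly increasing for $\tilde\phi\ge\phi$, so $|\phi_n^\circ-\phi|<n^{-\nu}$. Define

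$$
m_n=f(r(\phi_n^\circ)),\qquad F_n(\tilde\phi)=n[f(r(\tilde\phi))-m_n].
$$

Then $m_n\to0$, and $F_n\ge0$ on the sieve.

THEOREM 3. *Let $\alpha>0$, $d\ge2$ and $\nu>0$, and let the nonrandom point $(\bar\phi,\bar\theta)$ satisfy (3) for all large $n$. Then (2) holds if and only if $F_n(\bar\phi)\to0$. In particular:*

(a) *for every $\nu>0$, (2) holds with $\bar\phi=\phi_n^\circ$;*

(b) *if $\nu>1/2$, then (2) holds for every $(\bar\phi,\bar\theta)$ satisfying (3);*

(c) *if $\nu\le1/2$, then (2) fails with $\bar\phi=\lceil n^\nu\phi\rceil/n^\nu$.*

PROOF. On $\Omega_n$, put $H_n(\tilde\phi,\tilde\theta)=F_n(\tilde\phi)+G_n(\tilde\theta)$. Then

$$
|r-1|\le Cf(r)^{1/2}=C(m_n+F_n/n)^{1/2}\le C(m_n+1/n)^{1/2}(1+H_n).
$$

Also $|T_n|\le C$ and $E\zeta_n^2=2n^{2-d}\le2$. By Theorem 1, there are therefore random variables $\eta_n$, tending to $0$ in probability, such that

$$
|D_n-nm_n-H_n|\le\eta_n(1+H_n)\qquad\text{throughout }\Omega_n.
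$$

Fix $\delta>0$. If $\eta_n\le1$ and $\xi_1,\xi_2\in\Omega_n$ satisfy $H_n(\xi_1)\ge\delta$ and $H_n(\xi_2)\le\delta/2$, then

$$
D_n(\xi_1)-D_n(\xi_2)\ge\delta/2-\eta_n(2+3\delta/2).
$$

Thus, with probability tending to one,

$$
\frac{L_n(\xi_1)}{L_n(\xi_2)}\le e^{-\delta n^{d-1}/8}\quad\text{for all }\xi_1,\xi_2\in\Omega_n\text{ with }H_n(\xi_1)\ge\delta,\ H_n(\xi_2)\le\delta/2. \tag{11}
$$

Suppose that $F_n(\bar\phi)\to0$, and fix $\varepsilon>0$. By (9), each point of $\Omega_{n,\varepsilon}$ satisfies $G_n\ge c\varepsilon^2$ or $F_n\ge n(c\varepsilon^2-m_n)$. Hence $H_n\ge c\varepsilon^2$ on $\Omega_{n,\varepsilon}$ for large $n$. On the other hand, $H_n(\bar\phi,\bar\theta)\to0$. Taking $\delta=c\varepsilon^2$ and $\xi_2=(\bar\phi,\bar\theta)$ in (11) gives (2).

Conversely, suppose that $F_n(\bar\phi)\ge\delta>0$ along a subsequence. By (9), we may fix $0<\varepsilon<1$ so small that $\theta_1+2\varepsilon\le\beta_{1,1}$ and $G_n(\tilde\theta)\le\delta/2$ whenever $\|\tilde\theta-\theta\|\le2\varepsilon$. For large $n$, the interval $[\theta_1+\varepsilon,\theta_1+2\varepsilon]$ contains a multiple $s_n$ of $n^{-\nu}$. The point

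$$
\xi_2=(\phi_n^\circ,s_n,\bar\theta_2,\dots,\bar\theta_d)
$$

then lies in $\Omega_{n,\varepsilon}$ and has $H_n(\xi_2)\le\delta/2$. Taking $\xi_1=(\bar\phi,\bar\theta)$ in (11) shows that the probability in (2) tends to $0$ along the subsequence. This establishes the equivalence.

Part (a) holds because $F_n(\phi_n^\circ)=0$. Part (b) holds because $F_n(\bar\phi)\le Cn^{1-2\nu}$, by (3) and (9).

For (c), the sequence $n^\nu\phi$ tends to infinity with increments tending to zero. Its fractional part therefore lies in $[1/5,1/4]$ for infinitely many $n$. For such $n$, we have $\bar\phi-\phi\ge3n^{-\nu}/4$, whereas the sieve value $\lfloor n^\nu\phi\rfloor/n^\nu$ is within $n^{-\nu}/4$ of $\phi$. Since $f(r(\tilde\phi))\sim d^2(\tilde\phi-\phi)^2/(2\phi^2)$ as $\tilde\phi\to\phi$, we obtain along these $n$

$$
F_n(\bar\phi)\ge\frac{d^2n^{1-2\nu}}{2\phi^2}\left[\frac9{16}-\frac1{16}+o(1)\right].
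$$

The right-hand side stays away from $0$ when $\nu\le1/2$. $\square$

REMARK. The step of [5] affected by (c) is display (29) there. It requires the term $f(\phi^d/\bar\phi^d)$ to be negligible in comparison with $n^{-1}$, but under (3) this term can be of order $n^{-2\nu}$. The proof of Theorem 2 avoids the difficulty by comparing two points with the same scale coordinate. Loh's consistency conclusion thus holds over his whole range of $\nu$.

## APPENDIX A

LEMMA A.1. *Let $Z_1,Z_2,\dots$ be standard normal vectors of any finite dimensions on one probability space. Let $A_n$ be nonrandom symmetric matrices of matching sizes with $\operatorname{tr}(A_n^2)=O(n^{-1})$. Then $Z_n'A_nZ_n-\operatorname{tr}A_n\to0$ almost surely.*

PROOF. Fix $n$ and let $\mu_j$ be the eigenvalues of $A_n$. Diagonalizing gives $Z_n'A_nZ_n-\operatorname{tr}A_n=\sum_j\mu_jY_j$, where the $Y_j$ are independent centered $\chi_1^2$ variables. Since $EY_j^2=2$ and $EY_j^4=60$,

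$$
E\Big(\sum_j\mu_jY_j\Big)^4=60\sum_j\mu_j^4+12\sum_{j\ne k}\mu_j^2\mu_k^2\le60[\operatorname{tr}(A_n^2)]^2=O(n^{-2}).
$$

These bounds are summable in $n$, so Markov's inequality and the Borel–Cantelli lemma give the result. $\square$
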